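# CMB imprints of non-canonical anisotropic inflation at arbitrary sound speed

Claude

*Autonomous unpublished manuscript*

**Abstract.** The primordial spectra of anisotropic inflation with a non-canonical scalar field are calculated with all metric perturbations and the background shear retained. For power-law backgrounds, we obtain the scalar quadrupole $g_*$, the tensor quadrupole and the scalar-tensor correlation to first order in the vector energy density. The results are exact in the sound speed $c_s$ and the slow-roll parameter $\epsilon$, and contain every power of the e-fold number $N$. The accepted law $g_*\propto-c_s^5N^2$ fails for $c_s\lesssim0.2$, where it gives way to $g_*\propto-(16c_s^2-3\epsilon)N$. The quadrupole therefore survives at small sound speed and eventually becomes positive. We also determine the two leading terms of the linear polarization of gravitational waves, which grows as $N^3$ rather than $N^4$.

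## 1. Introduction

A preferred direction in the cosmic microwave background (CMB) could reveal anisotropic hair that survived inflation. The standard model of such hair couples the inflaton to a vector field through $f^2(\phi)F_{\mu\nu}F^{\mu\nu}$ [1]. It has anisotropic power-law attractors for canonical [2], Dirac-Born-Infeld [3] and more general kinetic terms [4].

For a canonical field, the perturbations were analyzed in Refs. [5,6] and the CMB correlations in Ref. [7]. If $\theta$ is the angle between the wave vector and the background electric field, the signal is described by four amplitudes:

$$
\begin{gathered}
\mathcal P_\zeta\propto1+g_*\cos^2\theta,\qquad \mathcal P_++\mathcal P_\times\propto1+g_h\cos^2\theta,\\
\frac{\mathcal P_{\zeta+}}{\mathcal P_\zeta}=g_c\sin^2\theta,\qquad \frac{\mathcal P_+-\mathcal P_\times}{\mathcal P_++\mathcal P_\times}=g_l\sin^4\theta .
\end{gathered}\tag{1.1}
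$$

The dependence on the sound speed was studied in effective field theory [8,9], and then by Do, Kao and Lin [10], who derived the CMB imprints. In terms of the anisotropy parameter $I$ of Eq. (2.2), Ref. [10] gives

$$
\begin{gathered}
g_*=-24Ic_s^5N^2,\qquad g_h=-6I\epsilon N^2,\\
g_c=-24\sqrt2\,I\epsilon c_s^3N^2,\qquad g_l\sim36I^2\epsilon^2N^4 .
\end{gathered}\tag{1.2}
$$

The last entry is an estimate. The same negative $g_*$ appears in Refs. [8,9].

Recent separate-universe methods include the metric and identify when linear polarization arises [11,12]. However, they take the horizon-crossing correlators as input. For $c_s\ll1$ this input is nontrivial, because the inflaton freezes while the vector field still oscillates. Exact spectra at unequal speeds are also known for curvature mixed with a massive entropy field [13]. That system has neither the shear nor the direction-dependent mass that dominates here.

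In this paper we solve the coupled system from the vacuum to late times. We find that Eq. (1.2) keeps the highest power of $N$ in $g_*$ and $g_c$ but omits terms with fewer powers of $c_s$, which change both the size and the sign of the signal.

The paper proceeds as follows. (i) Section 2 specifies the model. (ii) Section 3 derives the quadratic action and its correlators. (iii) Section 4 gives the four amplitudes and their consequences for the CMB. (iv) Section 5 concludes. The integrals are evaluated in two appendices.

## 2. The non-canonical model

We set $M_p=1$ and consider

$$
\mathcal S=\int d^4x\sqrt{-g}\left[\frac R2+P(\phi,X)-\frac{f^2(\phi)}4F_{\mu\nu}F^{\mu\nu}\right],\tag{2.1}
$$

with $X=-(\partial\phi)^2/2$. The background is an axisymmetric Bianchi type I space with mean scale factor $a$ and $H=\dot a/a$. Its electric field $E_i$ has energy density $E^2/2$. Define

$$
\epsilon=\frac{XP_X}{H^2},\qquad c_s^2=\frac{P_X}{P_X+2XP_{XX}},\qquad I=\frac{E^2}{3\epsilon H^2}.\tag{2.2}
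$$

From Sec. 3.2 onward, these parameters and the ratio of shear to expansion are constant, with $0<\epsilon<1$ and $0<c_s\le1$. The attractors of Refs. [2–4] have this constancy exactly, and the derivation of Eq. (1.2) also treats the parameters as constant.

We use the abbreviations

$$
p=3-\epsilon,\qquad d=\frac p{1-\epsilon},\qquad u=\frac\epsilon{c_s^2},\qquad \kappa_\pm=p+1\pm u,\tag{2.3}
$$

$$
S=3I\epsilon\sin^2\theta,\qquad C=3I\epsilon\cos^2\theta .\tag{2.4}
$$

To order $E^2$, the traceless Einstein equation gives the shear

$$
\sigma_{ij}=-\frac{E_iE_j-\frac13E^2\delta_{ij}}{pH}.\tag{2.5}
$$

The $O(E^2)$ difference between $\epsilon$ and $-\dot H/H^2$ is independent of $\theta$. It does not affect the leading order of the amplitudes (1.1).

## 3. Scalar and tensor perturbations

### 3.1 Quadratic action

Choose $z$ along the wave vector. A Fourier mode preserves translations in $x^1$ and $x^2$, so the standard reduction on two Killing vectors applies. In the gauge $\phi=\phi(t)$, $\lambda=\lambda(t)$, write

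$$
ds^2=-(1+\alpha)^2dt^2+e^{2\lambda}(dz+\beta dt)^2+g_{ab}(dx^a+B^a)(dx^b+B^b),\tag{3.1}
$$

$$
g_{ab}dx^adx^b=e^{2\rho}\left[e^{2w}(dx^1+\xi dx^2)^2+e^{-2w}(dx^2)^2\right],
$$

and $A=A_a(dx^a+B^a)+\mathcal A$. Here $B^a$ and $\mathcal A$ are one-forms on the $(t,z)$ plane. The background has $\xi=A_2=0$. The observables on uniform-$\phi$ slices are

$$
\zeta=\delta\rho,\qquad h_+=2\sqrt2\,\delta w,\qquad h_\times=\sqrt2\,e^{2w}\xi .
$$

Let $b^a$ and $b$ be the scalars dual to $dB^a$ and $d\mathcal A$. They enter the action through

$$
e^{2\rho}\left[\tfrac14g_{ab}b^ab^b+\tfrac12f^2(b+A_ab^a)^2\right].
$$

Their equations integrate to

$$
e^{2\rho}f^2(b+A_ab^a)=Q,\qquad \tfrac12e^{2\rho}g_{ab}b^b+QA_a=J_a .
$$

The constants $Q$ and $J_a$ are unperturbed at nonzero wave number. For $Q\ne0$ we absorb $J_a$ into $A_a$, while for $Q=0$ it vanishes on our background. Eliminating the one-forms at fixed charges leaves the potential

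$$
\mathcal V=Q^2e^{\lambda-2\rho}\left(\frac1{2f^2}+g^{ab}A_aA_b\right).\tag{3.2}
$$

The fields $\Phi^A=(w,\xi,A_1,A_2)$ have the field-space metric

$$
\tfrac12G_{AB}d\Phi^Ad\Phi^B=dw^2+\tfrac14e^{4w}d\xi^2+\tfrac12f^2e^{-2\rho}\left[e^{-2w}dA_1^2+e^{2w}(dA_2-\xi dA_1)^2\right].\tag{3.3}
$$

Put $D=\partial_t-\beta\partial_z$ and $\mathcal T=\frac12e^{\lambda+2\rho}G_{AB}D\Phi^AD\Phi^B$. The ADM Lagrangian is then

$$
\begin{aligned}
\mathcal L={}&\frac{\mathcal T-e^{\lambda+2\rho}\left[(D\rho)^2+2D\rho\,(\dot\lambda-\partial_z\beta)\right]}{1+\alpha}+(1+\alpha)\left(e^{\lambda+2\rho}P-\mathcal V\right)\\
&-(1+\alpha)e^{2\rho-\lambda}\left[2\partial_z^2\rho+3(\partial_z\rho)^2+\tfrac12G_{AB}\partial_z\Phi^A\partial_z\Phi^B\right].
\end{aligned}\tag{3.4}
$$

Denote the background rates by $H_\perp=\dot\rho$ and $H_\parallel=\dot\lambda$, and the physical wave number by $q=ke^{-\lambda}$. At quadratic order, $\beta$ is a Lagrange multiplier imposing

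$$
H_\perp\alpha=\dot\zeta+Y,\qquad Y=(H_\perp-H_\parallel)\zeta+\tfrac12G_{AB}\dot\Phi^A\delta\Phi^B .\tag{3.5}
$$

The remaining terms simplify in four steps.

1. The second-order part of $(1+\alpha)P$ is $XP_X\alpha^2/c_s^2$.
2. By Eq. (3.5), the gravitational terms quadratic in $(\dot\zeta,\alpha)$ equal $-Y^2-2H_\parallel Y\alpha$.
3. After integrating $\zeta\dot\zeta$ by parts, the background $\alpha$ and $\rho$ equations express the coefficients of $\alpha\zeta$ and $\zeta^2$ through $\mathcal T$ and $\mathcal V$.
4. The spatial curvature contributes $a^3q^2(\zeta^2+2\alpha\zeta)$. Here we substitute Eq. (3.5), integrate by parts, and use $\dot H_\perp+H_\perp(H_\perp-H_\parallel)=-XP_X-\mathcal T/a^3$.

With $\hat\Phi^A=\delta\Phi^A-\dot\Phi^A\zeta/H_\perp$, the result is

$$
\begin{aligned}
\mathcal L_2={}&\left[\frac{\mathcal T}{1+\alpha}-(1+\alpha)\mathcal V\right]_2+2(\mathcal T+\mathcal V)\alpha\zeta+\zeta^2\partial_\rho(\mathcal V-\mathcal T)\\
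&+a^3\left[\frac{XP_X}{c_s^2}\alpha^2-2H_\parallel Y\alpha-Y^2\right]-a^3q^2\left[\frac{XP_X}{H_\perp^2}\zeta^2+\tfrac12G_{AB}\hat\Phi^A\hat\Phi^B\right],
\end{aligned}\tag{3.6}
$$

where $[\ ]_2$ is the second-order part at $\beta=0$. No slow-roll or small-anisotropy approximation has been made.

### 3.2 Expansion in the electric field

Let a prime denote $d/d\ln a$. Equation (2.5) gives

$$
w'=-\frac S{2p},\qquad \frac{H_\parallel}H=1+s,\qquad \frac{H_\perp}H=1-\frac s2,\qquad s=\frac{S-2C}{3p}.\tag{3.7}
$$

In the sector even under $x^2\to-x^2$, define $W=\hat w$ and $\hat A_1=\dot A_1\chi/H_\perp$. The Maxwell equation gives $\dot A_1/H\propto a^p$ at leading order. It follows that

$$
Y=\frac H{2p}(S\mathcal E+2C\zeta),\qquad \mathcal E\equiv p\chi+(p-1)\zeta-W .\tag{3.8}
$$

We count $\zeta$, $W$ and $\sqrt S\chi$ as order one and expand through $E^2$. Corrections of this order that are quadratic in $\sqrt S\chi$ affect the metric correlators only at order $E^4$, so we postpone them to Sec. 4.4. The remaining non-gradient terms of $\mathcal L_2/(a^3H^2)$ are

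$$
\begin{aligned}
&\tfrac S2(\chi'+p\chi+p\zeta)^2+SW\left[W-\zeta'-2(\chi'+p\chi+p\zeta)\right]+W'^2-\tfrac{2S}p\zeta W'\\
&+(S+2C)\zeta\zeta'-2C\zeta^2+u\frac{H^2}{H_\perp^2}\zeta'^2+\frac{u-1}p\,\zeta'(S\mathcal E+2C\zeta).
\end{aligned}
$$

The first line comes from $\mathcal T/(1+\alpha)$.

The measure is proportional to $a^p\,d\ln a$, so any expression of the form $Z'+pZ$ is a total derivative. Removing these, we obtain

$$
\begin{aligned}
\frac{\mathcal L_2}{a^3H^2}={}&u\frac{H^2}{H_\perp^2}\left(\zeta'^2-\frac{c_s^2q^2}{H^2}\zeta^2\right)+W'^2-\frac{q^2}{H^2}W^2+\frac S2\left(\chi'^2-\frac{q^2}{H^2}\chi^2\right)\\
&+\frac Sp\,(2W'-\kappa_-\zeta')\,\mathcal E+\frac{2C}p\,\kappa_+\zeta\zeta' .
\end{aligned}\tag{3.9}
$$

Introduce the normalized fields $\varphi_\zeta=\sqrt{2u}\,\zeta$, $\varphi_W=\sqrt2\,W$ and $\varphi_\chi=\sqrt S\chi$, whose speeds are $c_s$, $1$ and $1$. The second line of Eq. (3.9) becomes $-(1-\epsilon)\sum\varrho_{ij}\varphi_i'\varphi_j$, with

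$$
(1-\epsilon)\begin{pmatrix}\varrho_{\zeta\zeta}&\varrho_{\zeta W}&\varrho_{\zeta\chi}\\ \varrho_{W\zeta}&\varrho_{WW}&\varrho_{W\chi}\end{pmatrix}
=\begin{pmatrix}\dfrac{(p-1)\kappa_-S-2\kappa_+C}{2up}&-\dfrac{\kappa_-S}{2p\sqrt u}&\kappa_-\sqrt{\dfrac S{2u}}\\[3mm] -\dfrac{(p-1)S}{p\sqrt u}&\dfrac Sp&-\sqrt{2S}\end{pmatrix}.\tag{3.10}
$$

The first three amplitudes in Eq. (1.2) come from the last column alone, with $\kappa_-$ replaced by $4$.

### 3.3 Two-point functions

Let $x=q/[(1-\epsilon)H]$ and $N=-\ln x$. For small $\epsilon$, $N$ is the number of e-folds since Hubble exit. We impose the Bunch-Davies vacuum and drop terms that vanish as $x\to0$. With $\psi$ the digamma function, define

$$
n=N+\ln2+\tfrac12\left[\psi(d/2)-\gamma_E\right],\qquad \mu(t)=\frac{t-t^{1-d}}{t^2-1},\tag{3.11}
$$

$$
m(c)=\lim_{R\to\infty}\left[\int_c^R\mu\,dt-\ln R\right],\tag{3.12}
$$

$$
\begin{aligned}
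F(c_1,c_2)={}&n^2+n\left[m(c_1)+m(c_2)\right]-\frac{\pi^2}{12}\\
&+\lim_{R\to\infty}\left[\ln^2R-\frac12\int_{c_1}^R\mu\ln|t^2-c_2^2|\,dt-\frac12\int_{c_2}^R\mu\ln|t^2-c_1^2|\,dt\right].
\end{aligned}\tag{3.13}
$$

In particular, $m(1)=\frac12[\psi(d/2)+\gamma_E]$. We also write

$$
N_t=n+m(1),\qquad N_s=N_t-\ln c_s .
$$

Correlators are measured in units of the power of a free unit-speed field. Appendix A shows that, for $i,j\in\{\zeta,W\}$ and before the shear is included,

$$
\langle\varphi_i\varphi_j\rangle=\frac{\delta_{ij}}{c_i^d}+\varrho_{i\chi}\varrho_{j\chi}F(c_i,c_j)+\left\{\frac{\varrho_{ij}}{c_j^d}\left[n-\ln c_j+m\!\left(\frac{c_i}{c_j}\right)\right]+(i\leftrightarrow j)\right\}.\tag{3.14}
$$

The shear is already of order $E^2$, so its effect can be found from the first line of Eq. (3.9). There $q/H\propto a^{-\iota}$ with $\iota=1-\epsilon+s$, and the modes are Hankel functions of index $\nu_s=p/(2\iota)$. At fixed $q$, the late-time power is proportional to

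$$
H_\perp^2\,\Gamma(\nu_s)^2\,\iota^{2\nu_s-1}\left(\frac{2H}{c_sq}\right)^{2\nu_s}.
$$

For tensors, the factor $H_\perp^2$ is replaced by $H^2$ and $c_s$ by $1$. Expanding in $s$ gives

$$
\delta\ln\mathcal P_\zeta=-s-\frac{s\,(pN_s-2)}{(1-\epsilon)^2},\qquad \delta\ln\mathcal P_+=-\frac{s\,(pN_t-2)}{(1-\epsilon)^2}.\tag{3.15}
$$

For $d=3$, all the integrals have closed forms. With $\tau=(1-c)/(1+c)$,

$$
\begin{aligned}
n&=N+1-\gamma_E,\qquad m(c)=\frac1c-\ln(1+c),\\
F(c,c)&=[n-\ln(1+c)]^2+\frac2c(n-\ln2c)+\frac{\pi^2}{12}+\mathrm{Li}_2(\tau),\\
F(c,1)&=[n-\ln(1+c)]\left(n-\ln2+1+\frac1c\right)+\frac{\pi^2}{12}-\frac12\mathrm{Li}_2(-\tau).
\end{aligned}\tag{3.16}
$$

The $d=3$ value of $F(1,1)$ is known from multifield inflation [14]. The limit $c^3F(c,c)\sim2c^2\ln(1/c)$ as $c\to0$ agrees with the mass-independent logarithm in Eq. (1.11) of Ref. [13].

## 4. CMB imprints

The angular correlators of $X_{1,2}\in\{T,E,B\}$ are [7,10]

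$$
C^{X_1X_2}_{l_1l_2m_1m_2}=4\pi\sum_{i,j}\int\frac{dk}k\,\Delta^{iX_1}_{l_1}\Delta^{jX_2}_{l_2}\int d\Omega\;{}_iY^*_{l_1m_1}\,{}_jY_{l_2m_2}\,P^{i,j},\tag{4.1}
$$

where $\Delta$ are the transfer functions and

$$
P^{0,0}=\mathcal P_\zeta,\qquad P^{0,\pm2}=P^{\pm2,0}=\frac{\mathcal P_{\zeta+}}{\sqrt2},\qquad P^{2,\pm2}=P^{-2,\mp2}=\frac{\mathcal P_+\pm\mathcal P_\times}2 .
$$

Each anisotropic contribution to Eq. (4.1) is linear in one amplitude of Eq. (1.1), so it remains to determine these four amplitudes.

### 4.1 Scalar anisotropy

We collect the coefficient of $\cos^2\theta$ in Eqs. (3.14) and (3.15), using

$$
c_s^2\left[(p-1)\kappa_-+2\kappa_+\right]=(4-\epsilon)^2c_s^2+\epsilon^2 .
$$

This gives our main result, valid up to $O(I^2)$:

$$
\boxed{\,g_*=-\frac{3I}{(1-\epsilon)^2}\left\{\frac{\kappa_-^2c_s^{d+2}}2F(c_s,c_s)+\left[\frac{(4-\epsilon)^2c_s^2+\epsilon^2}d-\epsilon\right]N_s+\epsilon\,\frac{2-(1-\epsilon)^2}p\right\}}\tag{4.2}
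$$

For small $\epsilon$ and $\epsilon|\ln c_s|$, with $\epsilon/c_s^2$ arbitrary, it reduces to

$$
g_*\simeq-I\left[24c_s\left(c_s^2-\frac\epsilon4\right)^2F(c_s,c_s)+(16c_s^2-3\epsilon)N_s+\epsilon\right].\tag{4.3}
$$

The terms have three different origins.

- **Vector exchange** gives the term with $F$. Its $N^2$ part reproduces Eq. (1.2) when $\epsilon\ll c_s^2$. Metric perturbations cancel this coupling at $c_s^2=\epsilon/(4-\epsilon)$.
- **The direction-dependent mass of $\zeta$** gives $-16Ic_s^2N_s$. Such a mass is present in the canonical action [5], where it is only a $1/N$ correction. It exceeds the old result when $c_s^3<2/(3N)$, which means $c_s\lesssim0.22$ for $N=60$.
- **Anisotropic stretching of frozen modes**, the mechanism of Ref. [15], gives $+3I\epsilon N_s$. No power of $c_s$ suppresses it.

Consequently, $g_*$ vanishes near $c_s^2=3\epsilon/16$ and is positive below that value.

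### 4.2 Tensor anisotropy

At each order, the correlators are polynomials in $E_i$ and are covariant under rotations about the wave vector. The difference $\mathcal P_+-\mathcal P_\times$ has spin four, so it starts at order $E^4\sin^4\theta$. The even sector therefore determines both polarizations at order $E^2$. Equations (3.14) and (3.15) give

$$
g_h=-\frac{3I\epsilon}{(1-\epsilon)^2}\left[2F(1,1)+\left(\frac2d-1\right)N_t+\frac2p\right].\tag{4.4}
$$

The leading term confirms Eq. (1.2).

### 4.3 Cross-correlation

We combine $h_+=2\sqrt2\,[W-S\zeta/(2p)]$ with the off-diagonal entry of Eq. (3.14):

$$
g_c=-\frac{6\sqrt2\,I\epsilon}{(1-\epsilon)^2}\left\{\kappa_-c_s^d\left[F(c_s,1)+\frac{n+m(c_s)}{2d}\right]+\frac{2-\epsilon}d\left[n-\ln c_s+m(c_s^{-1})\right]+\frac{1-\epsilon}{2d}\right\}.\tag{4.5}
$$

The $N^2$ term again reproduces Eq. (1.2) as $\epsilon\to0$. For small $\epsilon$ and $c_s^3\ll1/(6N)$, however, the second bracket dominates:

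$$
g_c\simeq-4\sqrt2\,I\epsilon N .\tag{4.6}
$$

The $TB$ and $EB$ spectra induced by the cross-correlation thus approach a nonzero limit, instead of falling as $c_s^3$.

### 4.4 Linear polarization

Since the angular dependence is fixed by symmetry, we may set $\theta=\pi/2$, so that $Q=C=0$. We now need the postponed mass term of $\chi$, which we write as $\frac12MS^2\chi^2$.

In the even sector, put $\zeta=W=0$ in Eq. (3.6), so that $\alpha=S\chi/2$. The additional terms are

$$
-S\alpha(\chi'+p\chi)+(u-3)\alpha^2 ,
$$

and integration by parts gives $M_+=-(\kappa_-+2)/2$.

In the odd sector, put $\xi=2e^{-2w}W$ and $A_2=e^{-2w}\dot A_1\chi/H_\perp$. To the required order, Eq. (3.3) gives

$$
\left(W'+\frac SpW\right)^2+\frac S2\left[\chi'+\left(p+\frac Sp\right)\chi-2W\right]^2 .
$$

This is the non-gradient part of Eq. (3.9) without $\zeta$, together with $M_\times=1$.

At late times the perturbative solutions are polynomials in $\ln a$. Their highest powers obey

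$$
W'=-\frac Sp\mathcal E,\qquad \zeta'=\frac{\kappa_-S}{2up}\mathcal E,\qquad p\chi'=2W'-\kappa_-\zeta'+\frac{MS}p\mathcal E,
$$

where $\zeta$ is omitted in the odd sector. Substitution into Eq. (3.8) yields

$$
\mathcal E_+'=-\Lambda\,\mathcal E_+,\qquad \mathcal E_\times'=0,\qquad \Lambda=\frac{3Ic_s^2\kappa_+}p .\tag{4.7}
$$

This provides a check on the action. The rate $\Lambda$ describes the relaxation of $|E|$ toward the attractor, so it cannot depend on the direction of a long wave. At $\theta=0$, the separate $C$ term of Eq. (3.9) indeed gives $\zeta'=-\Lambda\zeta$.

Put $\mathcal N=n/(1-\epsilon)$. Integrating Eq. (4.7), the sourced parts of the two polarizations are

$$
W_+=-\frac Sp\mathcal E_0\left(\mathcal N-\tfrac12\Lambda\mathcal N^2\right),\qquad W_\times=-\frac Sp\mathcal E_0\,\mathcal N .
$$

In each sector the free amplitudes satisfy $\langle\mathcal E_0^2\rangle=(2p^2/S)\langle W_0^2\rangle$. Every further power of $\mathcal N$ costs two further powers of $E$. Hence there is no $N^4$ term at order $I^2$, and

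$$
g_l=I^2\epsilon\left\{-\frac{9\left[(4-\epsilon)c_s^2+\epsilon\right]}{p(1-\epsilon)^3}\,n^3+\left[\frac{\mathcal B(c_s)}{c_s}+O(\epsilon)\right]n^2+O(n)\right\}.\tag{4.8}
$$

The cubic coefficient is exact in $\epsilon$ and $c_s$. The quadratic coefficient is derived in Appendix B:

$$
\begin{aligned}
\mathcal B(c)={}&2+24c^2-c^3\left[24\ln(1+c)+64-60\ln2\right]+72c^4\\
&-144c^5\left[1+\ln\frac{1+c}2\right]+12c^6\left[\pi^2-6\,\mathrm{Li}_2(-\tau)\right].
\end{aligned}\tag{4.9}
$$

For a canonical field, $g_l\simeq-12I^2\epsilon N^3$, so the cross polarization carries more power. For small $c_s$, the positive term $2I^2\epsilon N^2/c_s$ takes over.

### 4.5 Numerical values

The table evaluates the small-$\epsilon$ forms of our formulas at $N=60$, using Eq. (3.16). Parentheses contain the values from Eq. (1.2). The first two rows are the parameter choices of Ref. [10].

| $(c_s,\epsilon)$ | $g_*/I$ | $g_c/I$ | $g_h/I$ | $g_l/I^2$ |
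|---|---|---|---|---|
| $(1,\ 0.0019)$ | $-8.9\times10^4$ $(-8.6\times10^4)$ | $-240$ $(-230)$ | $-42$ $(-41)$ | $-5\times10^3$ $(1.7\times10^3)$ |
| $(0.1,\ 0.0187)$ | $-6.9$ $(-0.86)$ | $-7.9$ $(-2.3)$ | $-410$ $(-400)$ | $8\times10^2$ $(1.6\times10^5)$ |
| $(0.03,\ 0.0187)$ | $+2.6$ $(-0.0021)$ | $-6.0$ $(-0.062)$ | $-410$ $(-400)$ | $4\times10^3$ $(1.6\times10^5)$ |

The last column uses only the two displayed terms of Eq. (4.8) and is less precise than the others.

At $c_s=0.1$, the scalar-induced off-diagonal spectra are about eight times larger than those of Ref. [10]. The $TB$ and $EB$ spectra from the cross-correlation are more than three times larger. The Planck interval $-0.041<g_*<0.036$ quoted in Ref. [10] then requires $I\lesssim0.006$, rather than $I\lesssim0.05$. At $c_s=0.03$, the old quadrupole has the wrong sign and is a thousand times too small.

Reference [10] also concluded that the tensor-induced and polarization-induced $TT$ spectra both grow between the first two rows. We confirm the first statement. The polarization signal, however, changes sign and decreases in magnitude.

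Small sound speed is the relevant regime for power-law models. At zeroth order in $I$, they give $n_s-1=-2\epsilon/(1-\epsilon)$ and $r=16\epsilon c_s^{d-2}$. The observations $n_s\simeq0.965$ and $r<0.036$ [16] therefore require $c_s\lesssim0.14$, where the $c_s^5$ law has already failed.

## 5. Conclusions

We have derived the scalar, tensor and cross-correlation anisotropies of non-canonical anisotropic inflation completely at first order in the vector energy density. They are given in Eqs. (4.2), (4.4) and (4.5), without a slow-roll, decoupling or leading-logarithm approximation. Lowering the sound speed hides vector hair much less effectively than was thought, and a single electric field can produce either sign of $g_*$. Near the zero of $g_*$, the $TB$ and $EB$ correlations remain nonzero.

For the linear polarization, we obtained the $N^3$ coefficient exactly and the $N^2$ coefficient at leading order in $\epsilon$. Its lower powers of $N$ were not calculated. All the spectra assume constant $\epsilon$, $c_s$ and $I$, and are evaluated at the end of the anisotropic stage. Running parameters can be treated with Eq. (3.6), while corrections from reheating require a specific model.

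## Appendix A: The correlators at order $E^2$

We expand in free modes of variable speed. This is close in spirit to the Laplace representation used in Ref. [13].

With $\vartheta=x\partial_x$, the equations of motion are

$$
L_{c_i}\varphi_i=\sum_j\left[\varrho_{ij}(d-\vartheta)+\varrho_{ji}\vartheta\right]\varphi_j,\qquad L_c=\vartheta(\vartheta-d)+c^2x^2 .
$$

The normalized free mode is $c^{-d/2}U_c$, where

$$
U_\omega=\frac{2^{1-d/2}}{\Gamma(d/2)}(-i\omega x)^{d/2}K_{d/2}(-i\omega x).
$$

It tends to one as $x\to0$ and obeys $L_cU_\omega=(c^2-\omega^2)x^2U_\omega$. It also satisfies

$$
(d-\vartheta)U_\omega=-x^2\int_\omega^{i\infty}tU_t\,dt,\qquad \omega^{-d}\vartheta U_\omega=x^2\int_\omega^{i\infty}t^{1-d}U_t\,dt,
$$

as follows by differentiating with respect to $\omega$ and noting that both sides vanish at $i\infty$. Consequently,

$$
L_c^{-1}(d-\vartheta)U_\omega=\int_\omega^{i\infty}\frac{tU_t\,dt}{t^2-c^2},\qquad L_c^{-1}\vartheta U_\omega=-\omega^d\int_\omega^{i\infty}\frac{t^{1-d}U_t\,dt}{t^2-c^2}.\tag{A.1}
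$$

The contours lie in the first quadrant. For distinct speeds, endpoint expansion at large $x$ shows that these solutions have positive frequency and are suppressed by $1/x$ relative to the free mode. They therefore preserve the Bunch-Davies condition and its normalization. Equal speeds follow by continuity of the vacuum correlators.

The Mellin transform of $K_{d/2}$ gives, as $x\to0$,

$$
\int_\omega^{i\infty}\frac{tU_t\,dt}{t^2-c^2}\to\ell-\tfrac12\ln(\omega^2-c^2),\qquad \ell=n+\frac{i\pi}2 .\tag{A.2}
$$

**One vertex.** Consider $\varrho_{ij}$ with $c_i=c$ and $c_j=1$. Adding the contributions of the two incoming quanta gives

$$
\frac{\langle\varphi_i\varphi_j\rangle}{\varrho_{ij}}=n-\tfrac12\ln|1-c^2|-\mathrm{PV}\!\int_c^\infty\frac{t^{1-d}\,dt}{t^2-1}=n+m(c).\tag{A.3}
$$

Rescaling $x$ gives the braces in Eq. (3.14).

**Vector exchange.** Let $l_i=\ln(1-c_i^2)$. An incoming vector quantum sources each external field once. An incoming $\varphi_1$ quantum sources $\varphi_\chi$, which then sources $\varphi_2$, and likewise with $1\leftrightarrow2$. Equations (A.1) and (A.2) give

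$$
F=\mathrm{Re}\left\{\left(\ell-\tfrac12l_1\right)\left(\bar\ell-\tfrac12l_2\right)-\left[\int_{c_1}^{i\infty}\frac{t^{1-d}\left[\ell-\frac12\ln(t^2-c_2^2)\right]}{t^2-1}\,dt+(1\leftrightarrow2)\right]\right\}.
$$

Move the contours to the real axis. Each half-residue at $t=1$ contributes $-\pi^2/4$, while the first product contains $+\pi^2/4$. In the principal values, write $t^{1-d}/(t^2-1)=t/(t^2-1)-\mu$ and use

$$
\frac12\mathrm{PV}\!\int_{c_1}^R\frac{t\ln|t^2-c_2^2|}{t^2-1}\,dt+(1\leftrightarrow2)=\ln^2R+\frac{\pi^2}6-\frac{l_1l_2}4+o(1).
$$

This identity is checked by differentiating in $c_1^2$ and evaluating at $c_1=c_2=0$. All the $l_i$ cancel, leaving Eq. (3.13).

**The case $d=3$.** Here $\mu=t^{-2}+(1+t)^{-1}$. The first term contributes $-(c_1^{-1}+c_2^{-1})\ln(c_1+c_2)$ to the limit in Eq. (3.13). The remainder $\mathcal D$ obeys

$$
\mathcal D(0,0)=\frac{\pi^2}3,\qquad \frac{\partial\mathcal D}{\partial c_1}=\frac{\ln(1+c_2)}{1+c_1}+\frac1{1-c_1^2}\ln\frac{c_1+c_2}{1+c_2}.
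$$

Integrating along $c_1=c_2$ and then along $c_2=1$ gives Eq. (3.16).

## Appendix B: The $N^2$ term of the linear polarization

Take $\epsilon\to0$ at fixed $c=c_s$ and $I$, with $\theta=\pi/2$. Set $\varrho=\varrho_{\zeta\chi}$ and $\varrho_t=-\varrho_{W\chi}$, so that $\varrho^2=24Ic^2$ and $\varrho_t^2=6I\epsilon$.

Terms without an internal $\zeta$ line contribute $O(I^2\epsilon^2)$. We therefore need only the $\varrho^2\varrho_t^2$ term of the even sector. Its interaction is

$$
(\varrho_t\varphi_W'-\varrho\varphi_\zeta')\,\mathcal O,\qquad \mathcal O=\varphi_\chi+\tfrac16(\varrho\varphi_\zeta-\varrho_t\varphi_W).
$$

With $J=\varphi_\chi'+3\mathcal O$, the late-time equations to the required order are

$$
\varphi_W''+3\varphi_W'=-\varrho_tJ,\qquad \varphi_\zeta''+3\varphi_\zeta'=\varrho J,\qquad J''+3J'=-\tfrac12\varrho^2J .
$$

On the slowly varying solution, $\varphi_\chi'=-\varrho^2\mathcal O/3$. Integration gives

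$$
\frac{h_+}2=\varphi_W-\frac{\varrho\varrho_t}{24}\varphi_\zeta=\gamma_0-\varrho_t\mathcal O_0\left[\left(1-\frac{\varrho^2}{72}\right)n-\frac{\varrho^2}{12}n^2\right],\tag{B.1}
$$

where $\gamma_0$ and $\mathcal O_0$ are the constant terms of the late-time expansions of $h_+/2$ and $\mathcal O$.

Write $\langle\varphi_\chi^2\rangle=1+\varrho^2(B_\chi-2n/3)$. Equation (A.3) then implies the symmetrized correlators

$$
\langle\gamma_0\mathcal O_0\rangle=-\varrho_t\left[m(1)+\frac16\right],\qquad \langle\mathcal O_0^2\rangle=1+\varrho^2\left[B_\chi+\frac{m(c)}3+\frac1{36c^3}\right].\tag{B.2}
$$

Applying Eq. (A.1) to the incoming scalar and vector quanta gives

$$
B_\chi-\frac{2n}3=c^3\left|\frac1c+\frac12\ln\tau+\frac{i\pi}2\right|^2-2\,\mathrm{Re}\int_1^{i\infty}\frac{U_t\,dt}{t^2(t^2-1)}\int_1^t\frac{v^4\,dv}{v^2-c^2}.
$$

Split the inner integrand as $v^2+c^2+c^4/(v^2-c^2)$. The three resulting double integrals are

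$$
\frac{\ell+m(1)}3,\qquad c^2(1-\ln2),\qquad \frac{c^3}2\left[\mathrm{Li}_2(-\tau)+\frac{\pi^2}{12}+\frac{\ln^2\tau}4\right]+\frac{c^2}2\ln(1-c^2).
$$

Hence

$$
B_\chi=-\frac23m(1)+c-2c^2\left[1+\ln\frac{1+c}2\right]+c^3\left[\frac{\pi^2}6-\mathrm{Li}_2(-\tau)\right].
$$

Finally, squaring Eq. (B.1) and using Eq. (B.2), we find

$$
g_l=\frac{\varrho^2\varrho_t^2}2\left\{-\frac{n^3}6+\left[B_\chi+\frac{m(c)}3+\frac1{36c^3}-\frac{m(1)}6-\frac1{18}\right]n^2+O(n)\right\}.
$$

The cubic term agrees with Eq. (4.8) at $\epsilon\to0$, and the quadratic term gives Eq. (4.9).
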